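\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{identity}{Identity}
\newcommand{\Real}{{\bf R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bg}{{\bar g}}
\newcommand{\Lie}{{\cal L}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textit{#1:} }
  {\hfill$\Box$\par\medskip}

\begin{document}

\title{A Short Proof of the Generalized Schoen-Yau Identity\\
and the Bray-Khuri Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the generalized Schoen-Yau
identity, with which Bray and Khuri reduce the Penrose conjecture to
the Riemannian Penrose inequality whenever their equations can be
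solved. We subtract the constraint equations of two second
fundamental forms for the same metric, apply the product rule, and
complete a square. No Christoffel symbols are computed, and no two
connections are compared. We then derive the reduction. In addition,
the same product rule proves the conjecture which Bray and Khuri
assumed in the case of equality, under either of two natural boundary
conditions.
\end{abstract}

\section{Introduction}

Physically, the Penrose conjecture \cite{PENROSE} says that a
spacetime with nonnegative energy density weighs at least as much as
the black holes it contains. Geometrically, it concerns a single
space-like slice, and at a moment of time symmetry it becomes a
theorem about nonnegative scalar curvature. Bray and Khuri \cite{BK}
showed how to pass from a general slice to a time symmetric one,
provided that a system of p.d.e.'s has a solution. Their argument
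rests on one formula, and most of the work lies in proving it. Our
purpose is to show that this formula is a completed square. We begin
with the definitions needed to state it.

Cauchy data $(M,g,k)$ consist of a Riemannian manifold and a
symmetric 2-tensor. Traces, norms and derivatives refer to $g$ unless
marked otherwise. For symmetric 2-tensors $a$ and $b$, write
\[
  \hat a = a-(\tr a)g, \qquad
  B(a,b)=\langle \hat a,b\rangle=\langle a,b\rangle-(\tr a)(\tr b).
\]
The energy and momentum densities of the data are defined by
\begin{equation}\label{constraints}
  16\pi\mu=R-B(k,k), \qquad 8\pi J=\Div \hat k .
\end{equation}
Suppose $M$ lies in a spacetime with Einstein tensor $G$, and has
future unit normal $n$ and second fundamental form
$k=\langle\nabla_{\cdot}\, n,\cdot\rangle$. Then the Gauss-Codazzi
equations \cite{ONEILL} say that $G(n,n)=8\pi\mu$ and
$G(n,Y)=8\pi J(Y)$ for $Y$ tangent to $M$.

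Given smooth functions $f$ and $\phi>0$, put
$W=(1+\phi^2|df|^2)^{1/2}$ and
\begin{gather*}
  \bg=g+\phi^2df^2, \qquad v=\frac{\phi\nabla f}{W},\\
  h=\frac{\phi\Hess f+df\otimes d\phi+d\phi\otimes df}{W},\qquad
  q=(h-k)(v,\cdot).
\end{gather*}
Note that $|v|<1$. A bar marks a quantity computed with $\bg$.

\begin{identity}\label{main}
(The Generalized Schoen-Yau Identity, Bray-Khuri, 2009 \cite{BK})\\
For all $g$, $k$, $f$ and $\phi>0$, in any dimension,
\begin{align*}
\bar R={}&16\pi(\mu-J(v))+\|h-k\|_\bg^2+2|q|_\bg^2
          -\frac2\phi\,\overline{\Div}(\phi q)\\
  &+(\tr_\bg h)^2-(\tr_\bg k)^2+2v\big(\tr_\bg(h-k)\big)
   +2k(v,v)\tr_\bg(h-k).
\end{align*}
\end{identity}

The case $\phi=1$ goes back to Jang \cite{JANG} and Schoen-Yau
\cite{SY}, and it can also be read off from the stability operator of
a marginally trapped surface \cite{AEM}. For general $\phi$, the proof
in \cite{BK} computes the difference of the Christoffel symbols of $g$
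and $\bg$, and passes through eight auxiliary identities established
in the appendices. A second long calculation, in a Riemannian warped
product, is given in \cite{BK2} for solutions of the generalized Jang
equation, and a third, for stationary spacetimes, by Cha and Khuri
\cite{CK}. The recent work of Bray, Dolmen, Khuri and Schmidt
\cite{BDKS}, which extends the identity to a one parameter family,
still refers to the original appendices for its proof.

Our proof occupies sections \ref{sec:special} and \ref{sec:identity},
and uses nothing beyond the Gauss-Codazzi equations. From \cite{BK} we
keep the idea of evaluating one component of the Einstein tensor on
two different slices. We replace everything else by the observation
that $h$ is the symmetrized derivative of a shift vector, divided by a
lapse. This description of a spacetime with a Killing field is
classical \cite{BC}, and the product rule we apply to it is the one
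used on the shift term of the ADM Hamiltonian \cite{ADM}. A version of
the identity written with $g$-norms, close to our equation
(\ref{square}), appears in \cite{CK}.

To state the reduction, we need two more definitions.

\begin{definition}
An exterior is a connected Riemannian 3-manifold $(M,g)$ with nonempty
compact boundary $\Sigma$ which, outside a compact set, consists of
one asymptotically flat end. This means that
$g_{ij}-\delta_{ij}=O_2(|x|^{-\alpha})$ and $R=O(|x|^{-\beta})$ with
$\alpha>1/2$ and $\beta>3$. We write $m$ for the ADM mass, $M^\circ$
for the interior, and $A$ for the infimum of the areas of smooth
closed surfaces in $M^\circ$ which enclose $\Sigma$. We call $\Sigma$
strictly area outerminimizing if every other enclosing surface has
larger area, in which case $A=|\Sigma|$.
\end{definition}

Thus $A$ is the area of the outermost minimal area enclosure
$\tilde\Sigma$ of $\Sigma$. If $\Sigma$ is minimal, then
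$\tilde\Sigma$ is a smooth minimal surface, each of whose components
is a component of $\Sigma$ or lies in $M^\circ$ \cite{HI}. The model
is the Schwarzschild exterior
\begin{equation}\label{schw}
  V^{-2}dr^2+r^2d\sigma^2, \qquad V=(1-2m/r)^{1/2},\qquad r\ge 2m .
\end{equation}

\begin{theorem}\label{rpi}
(The Riemannian Penrose Inequality, Bray, 2001 \cite{BRAY})\\
An exterior with $R\ge0$ and minimal boundary satisfies
$m\ge\sqrt{A/16\pi}$. If equality holds, the region outside
$\tilde\Sigma$ is isometric to (\ref{schw}).
\end{theorem}

\begin{definition}
A pair of smooth functions $f$ and $\phi>0$ on $M^\circ$ is admissible
if $(M^\circ,\bg)$ is the interior of an exterior $\bar M$ with
minimal boundary and the same asymptotic chart as $g$, and if
$f\to0$, $\phi\to1$ and $\phi^2|df|^2=o(|x|^{-1})$ at infinity.
\end{definition}

These are the conditions of \cite{BK}, where the regularity needed to
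apply theorem \ref{rpi} to $\bg$ is left implicit. The functions need
not extend to $\Sigma$.

\begin{theorem}\label{reduction}
(The Bray-Khuri Reduction, 2009 \cite{BK})\\
Let $(M,g,k)$ be Cauchy data on an exterior with $\mu\ge|J|$. Suppose
that an admissible pair solves the Jang - zero divergence equations
\begin{equation}\label{system}
  \tr_\bg(h-k)=0,\qquad \overline{\Div}(\phi q)=0 .
\end{equation}
Then $m\ge\sqrt{A/16\pi}$. If equality holds and $\Sigma$ is strictly
area outerminimizing, then $\bg$ is the metric (\ref{schw}), $k=h$,
and
\begin{equation}\label{over}
  S(\overline\nabla f,\cdot)=0,\quad\mbox{where}\quad
  S=\overline{\Hess}\,\phi-(\bar\Delta\phi)\bg-\phi\,\overline{\Ric}.
\end{equation}
If moreover
\begin{equation}\label{const}
  d(\phi/V)=0 \quad\mbox{wherever } df\ne0,
\end{equation}
then $(M^\circ,g,k)$ is the Cauchy data of a space-like graph over the
whole region $r>2m$ in the Schwarzschild spacetime.
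\end{theorem}

This is theorem 5 of \cite{BK}, stated for one data set at a time. In
\cite{BK} the solvability of (\ref{system}) is assumed as conjecture 6,
and the implication from (\ref{over}) to (\ref{const}) is assumed as
conjecture 7. As in the proof given there, the case of equality
concerns the embedding of the interior. Conversely, equality is
immediate if an area outerminimizing $\Sigma$ is a cross section of the
horizon $r=2m$.

It matters that the theorem applies to individual data sets. Carrasco
and Mars \cite{CM} found slices of the Schwarzschild spacetime on
which the inequality fails for generalized apparent horizons, and
Jaracz \cite{JARACZ} found spherically symmetric data with no suitable
radial solution of (\ref{system}). More recently, proofs of the
Penrose inequality for trapped boundaries and of its rigidity have
been announced in \cite{OAI1,OAI2}, by way of a different system and a
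long existence theory. We use none of that work. The preprint
\cite{OAI1} derives a modified curvature identity of its own. We have
not seen that derivation, and claim no priority over it.

Finally, we prove conjecture 7 of \cite{BK} under a boundary
condition. We know of no earlier proof.

\begin{theorem}\label{rigidity}
Let $\bg$ be the metric (\ref{schw}) with $m>0$. Let $f$ and $\phi$ be
smooth on $\{r>2m\}$ and satisfy (\ref{over}), with $f\to0$ at
infinity. Suppose that, as $r\to2m$, either

(a) $f$ tends to a limit $\ell\in[-\infty,\infty]$, or

(b) $\phi\to0$ and $\|\overline{\Hess}\,\phi\|_\bg$ stays bounded.

\noindent Then (\ref{const}) holds.
\end{theorem}

These alternatives cover the two kinds of boundary behavior singled
out in section 6.1 of \cite{BK}. Blowup or blowdown of $f$ gives (a).
If $f$ and $\phi$ are smooth up to $\Sigma$ and $\phi=0$ there, then
(b) holds. In both cases the reduction needs no conjecture beyond
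existence.

\section{Proof of the Identity in a Special Case}\label{sec:special}

In this section we treat the case $k=h$. Define a lapse and a shift by
\[
  N=\phi W,\qquad X=Nv=\phi^2\nabla f .
\]
We will use three facts:
\begin{equation}\label{facts}
  \bg^{ij}=g^{ij}-v^iv^j,\qquad
  \phi\,\overline{dV}=N\,dV,\qquad
  \Lie_Xg=2Nh .
\end{equation}
The first two give the inverse and determinant of a rank one
perturbation of $g$. The third is the symmetrization of
$\nabla_iX_j=\phi^2\Hess_{ij}f+2\phi\phi_if_j$.

\begin{lemma}\label{special}
The graph $t=f$ in the spacetime $(\Real\times M,-\phi^2dt^2+\bg)$ has
Cauchy data $(g,h)$, and
\begin{equation}\label{base}
  \bar R=R-B(h,h)-2(\Div\hat h)(v).
\end{equation}
\end{lemma}

\begin{pf}
Put $s=t-f$. Since $N^2-|X|^2=\phi^2$, the spacetime metric is
\[
  -\phi^2ds^2-2\phi^2ds\,df+g
  =-N^2ds^2+g_{ij}(dx^i-X^ids)(dx^j-X^jds).
\]
So the graph $s=0$ has metric $g$, and its future unit normal is given
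by $Nn=\xi+X$, where $\xi=\partial_s=\partial_t$. As $\xi$ is a
Killing field, the second fundamental form is $\Lie_Xg/2N=h$.

The slices of constant $t$ are totally geodesic and orthogonal to
$\xi$, so their Gauss-Codazzi equations read
$G(\xi,\cdot)=-\frac12\bar R\,\langle\xi,\cdot\rangle$. Evaluating on
$n$ and using $\xi=N(n-v)$ gives
\[
  \tfrac12\bar R=G(n,n)-G(n,v).
\]
By the Gauss-Codazzi equations of the graph, this is (\ref{base}).
\end{pf}

\section{The Generalized Schoen-Yau Identity}\label{sec:identity}

For a vector field $Y$, set
\[
  DY=\frac1\phi\,\overline{\Div}(\phi Y)=\frac1N\Div(NY).
\]
The two expressions agree because each is the divergence for the
measure $\phi\,\overline{dV}=N\,dV$. For a symmetric 2-tensor $a$, let
$av$ be the vector $g$-dual to $a(v,\cdot)$. Since $Nv=X$ and the
symmetric part of $\nabla X$ is $Nh$, the product rule gives
\begin{equation}\label{product}
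  D(av)=(\Div a)(v)+\langle a,h\rangle .
\end{equation}

\begin{pf}[Proof of identity \ref{main}]
Let $p=h-k$. By (\ref{constraints}),
\[
  16\pi(\mu-J(v))=R-B(k,k)-2(\Div\hat k)(v).
\]
Subtract this from (\ref{base}) and apply (\ref{product}) to $\hat p$:
\begin{align}
  \bar R-16\pi(\mu-J(v))
   &=B(k,k)-B(h,h)+2B(h-k,h)-2D(\hat pv)\notag\\
   &=B(p,p)-2D(\hat pv).\label{square}
\end{align}
It remains to rewrite this in terms of $\bg$. Let $\tau=\tr_\bg p$ and
$\gamma=p(v,v)$, and let $Q$ be the vector $\bg$-dual to $q$. From
$g^{ij}=\bg^{ij}+v^iv^j$ we read off
\[
  \tr p=\tau+\gamma,\qquad
  \|p\|^2=\|p\|_\bg^2+2|q|_\bg^2+\gamma^2,\qquad
  pv=Q+\gamma v .
\]
Hence
\[
  B(p,p)=\|p\|_\bg^2+2|q|_\bg^2-\tau^2-2\tau\gamma,\qquad
  \hat pv=Q-\tau v .
\]
Also $D(\tau v)=v(\tau)+\tau\tr h$, by (\ref{product}) with
$a=\tau g$. Thus the right side of (\ref{square}) equals
\[
  \|p\|_\bg^2+2|q|_\bg^2-\frac2\phi\,\overline{\Div}(\phi q)
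  +2v(\tau)+\tau\,(2\tr h-\tau-2\gamma).
\]
Since $\tr h=\tr_\bg h+h(v,v)$, the last factor is
$\tr_\bg h+\tr_\bg k+2k(v,v)$, which proves the identity.
\end{pf}

Note that the one derivative taken with respect to $\bg$ is the
divergence of a vector field, which depends only on a volume form.
This is why the connection of $\bg$ is never needed.

\section{The Jang - Zero Divergence Equations}\label{sec:reduction}

On solutions of the generalized Jang equation $\tr_\bg(h-k)=0$, the
second line of identity \ref{main} vanishes, leaving
\begin{equation}\label{onshell}
  \bar R=16\pi(\mu-J(v))+\|h-k\|_\bg^2+2|q|_\bg^2
         -\frac2\phi\,\overline{\Div}(\phi q).
\end{equation}
The deduction of theorem \ref{reduction} from this formula follows
\cite{BK}.

\begin{pf}[Proof of theorem \ref{reduction}]
By (\ref{system}), (\ref{onshell}) and $|v|<1$, we have $\bar R\ge0$.
Since $\bg\ge g$, we have $\bar A\ge A$. Next let
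$e=\bg-g=o(|x|^{-1})$, so that
\[
  16\pi(\bar m-m)=\lim_{\rho\to\infty}\int_{|x|=\rho}
  (\partial_je_{ij}-\partial_ie_{jj})\frac{x^i}{|x|}.
\]
Average this flux over $\rho\le|x|\le2\rho$ against a smooth radial
bump function, and integrate by parts. The result is at most
$C\rho\sup_{|x|\ge\rho}|e|=o(1)$ in absolute value, so $\bar m=m$.
Theorem \ref{rpi} now gives
\[
  m=\bar m\ge\sqrt{\bar A/16\pi}\ge\sqrt{A/16\pi}.
\]

Suppose that equality holds and that $\Sigma$ is strictly area
outerminimizing. Then $\bar A=A=|\Sigma|$, and $\bar M$ is
Schwarzschild outside its outermost minimal area enclosure, which is
therefore connected. This surface cannot lie in $M^\circ$, because its
$g$-area is at most $\bar A=|\Sigma|$. So it is a component of
$\partial\bar M$, and the region outside it is all of $\bar M$.

Now $\bar R=0$, so (\ref{onshell}) gives $k=h$ and $\mu=J(v)$. As
$\mu\ge|J|$ and $|v|<1$, it follows that $\mu=0$ and $J=0$. By lemma
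\ref{special}, this means that $G(n,\cdot)=0$ along the graph. When
$\bar R=0$, the curvature formula for a warped product
\cite[Corollary 7.43]{ONEILL} says that $G(\xi,\cdot)=0$, and that
$G=-S/\phi$ on slices of constant $t$. Since $n$ is parallel to
$\xi+\phi^2\overline\nabla f$, we obtain (\ref{over}).

Finally, assume (\ref{const}) and put $c=\phi/V$, so that
$dc\otimes df=0$ everywhere. Then $c\,df$ is closed, and equals $df_0$
for some $f_0$ because $M^\circ$ is simply connected. The pair
$(f_0,V)$ has $Vdf_0=\phi\,df$, so it defines the same $\bg$. Its
lapse and shift satisfy $N=cN_0$ and $X=cX_0$. Since
$dc\otimes df=0$, we get $\Lie_Xg=c\,\Lie_{X_0}g$, so this pair also
defines the same $h$. By lemma \ref{special}, the graph of $f_0$ in
the Schwarzschild spacetime $-V^2dt^2+\bg$ has Cauchy data
$(g,h)=(g,k)$.
\end{pf}

\section{The Case of Equality}\label{sec:equality}

In this section we prove theorem \ref{rigidity}. The only metric
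involved is the Schwarzschild metric (\ref{schw}), which we now call
$g$, and we drop all bars. Recall that it has $R=0$,
$\Hess V=V\Ric$ and $\|\Ric\|^2=6m^2/r^6$. Put
\[
  T=\Hess\phi-\phi\Ric,\qquad Z=V\nabla\phi-\phi\nabla V .
\]
Then
\begin{equation}\label{static}
  S=\hat T,\qquad \Div S=0,\qquad \Lie_Zg=2VT .
\end{equation}
The second equation follows from
$\Div\Hess\phi=d\Delta\phi+\Ric(\nabla\phi,\cdot)$ and $\Div\Ric=0$.

Thus $(V,Z,T)$ are related just as $(N,X,h)$ were in (\ref{facts}),
and the product rule gives $\Div(SZ)=V\langle S,T\rangle$. This is the
static case of the Reilly-type formula of Li and Xia \cite{LX}. The
new point is that (\ref{over}) makes $SZ$ tangent to the level sets of
$f$, so that the formula can be localized in $f$.

\begin{pf}[Proof of theorem \ref{rigidity}]
Let $U=\{df\ne0\}$, let $\nu=\nabla f/|\nabla f|$ on $U$, and let
$w=V\langle S,T\rangle$. We proceed in three steps.

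\medskip
\textit{Step 1: $S=\lambda(g-\nu\otimes\nu)$ on $U$ for some function
$\lambda$.} On $U$, equation (\ref{over}) says that $S$ has
eigenvalues $0,\lambda_1,\lambda_2$, the first in the direction $\nu$.
Since $T=S-\frac12(\tr S)g$,
\[
  w=V\left(\|S\|^2-\tfrac12(\tr S)^2\right)
   =\tfrac12V(\lambda_1-\lambda_2)^2\ge0\quad\mbox{on }U.
\]
So we must show that $w=0$ on $U$.

Let $I$ be a bounded open interval whose closure does not contain $0$,
nor $\ell$ in case (a). Then $r$ is bounded on $f^{-1}(I)$. For
$\chi\in C_c^\infty(I)$, equations (\ref{over}) and (\ref{static})
give
\[
  \Div\big(\chi(f)SZ\big)=\chi(f)w .
\]
In case (a), $r$ is also bounded away from $2m$ on $f^{-1}(I)$, so
this vector field has compact support. In case (b), $S$ and $T$ are
bounded near the horizon. So is $\nabla\phi$, by integration along
radial geodesics, and therefore $Z\to0$ as $r\to2m$. In both cases $w$
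is integrable on $f^{-1}(I)$, and the divergence theorem gives
$\int\chi(f)w\,dV=0$.

Hence the pushforward by $f$ of the signed measure $w\,dV$ vanishes on
$I$. In particular, $w$ integrates to zero over the preimage of the
regular values in $I$. This set lies in $U$, where $w\ge0$, so $w$
vanishes almost everywhere on it. By Sard's theorem, and because $f$
is a submersion on $U$, countably many such sets cover almost all of
$U$. Thus $w=0$ on $U$ by continuity.

\medskip
\textit{Step 2: $T=0$ on $U$.} Let $L$ be a component of a regular
level set of $f$ other than $f=0$, and let $H=\Div\nu$ be its mean
curvature. The normal and tangential parts of $\Div S=0$ are
\[
  \lambda H=0,\qquad
  Y(\lambda)=\lambda\,\langle\nabla_\nu\nu,Y\rangle
  \quad\mbox{for $Y$ tangent to }L.
\]
The surface $L$ is closed in $\{r>2m\}$ and $r$ is bounded on it, so
$r$ attains a maximum on $L$. At that point $L$ touches a round sphere
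from the inside, so $|H|\ge2V/r>0$ and $\lambda=0$. The second
equation is a linear o.d.e.\ along each curve in $L$, so $\lambda=0$
on all of $L$. Such surfaces are dense in $U$. Hence $S=0$, and so
$T=0$, on $U$.

\medskip
\textit{Step 3: $c=\phi/V$ has $dc=0$ on $U$.} By (\ref{static}),
$Z=V^2\nabla c$ is a Killing field on $U$. (Killing fields arise from
pairs of static potentials in the same way in \cite{TOD}.) It
preserves $\|\Ric\|$, hence $r$, and hence
$\partial_r=\nabla r/|\nabla r|^2$. From $Z(r)=0$ we get
$\partial_rc=0$, so that $Z=(V^2/r^2)\nabla^{S^2}c$. Then
\[
  0=[\partial_r,Z]=(V^2/r^2)'\,\nabla^{S^2}c .
\]
The coefficient vanishes only at $r=3m$, so $dc=0$ on $U$.
\end{pf}

\section{Einstein-Hilbert Action Methods}

The other systems proposed in \cite{BK} integrate the divergence term
instead of setting it to zero. They depend on the identity only
through the following statement, which is theorem 6 of \cite{BK}.

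\begin{theorem}\label{ehm}
Suppose that $\mu\ge|J|$ and $\tr_\bg(h-k)=0$. Let $\Omega_j$ be
smooth compact domains exhausting $M^\circ$ such that
$\int_{\partial\Omega_j}\phi\,q(\bar\nu)\,\overline{dA}\to0$, where
$\bar\nu$ is the outward unit normal. Then
\[
  E=\liminf_{j\to\infty}\int_{\Omega_j}\bar R\,\phi\,\overline{dV}\ge0 .
\]
\end{theorem}

\begin{pf}
Multiply (\ref{onshell}) by $\phi$, discard the three nonnegative
terms, and apply the divergence theorem.
\end{pf}

Suppose in addition that $(f,\phi)$ is admissible and that
$\bar m-\sqrt{\bar A/16\pi}\ge CE$ for some constant $C>0$. Since
$\bar m=m$ and $\bar A\ge A$, we again get $m\ge\sqrt{A/16\pi}$. The
Jang-IMCF and Jang-CFM equations of \cite{BK} choose $\phi$ so that
this extra inequality comes from the flow of \cite{HI} or of
\cite{BRAY}, respectively. That step concerns $\bg$ alone, and we have
nothing to add to it.

\section{Open Problems}

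We have not proved theorem \ref{rigidity} without assumption (a) or
(b), and it would be interesting to know whether these can be dropped
in the case of equality of theorem \ref{reduction}. Any proof must be
global. Indeed, let $f$ be the azimuthal angle on a small ball in the
Schwarzschild exterior, away from the axis, and let $\phi$ be
axisymmetric. Then (\ref{over}) reduces to the single linear elliptic
equation $\Delta_P\phi+\Ric(\nu,\nu)\phi=0$ on a meridian plane $P$,
which has many local solutions other than the multiples of $V$.

\begin{thebibliography}{99}

\bibitem{AEM}
L. Andersson, M. Eichmair, and J. Metzger, \textit{Jang's equation and
its applications to marginally trapped surfaces}, Contemp. Math.
{\bf 554} (2011), 13-45.

\bibitem{ADM}
R. Arnowitt, S. Deser, and C. Misner, \textit{The dynamics of general
relativity}, in \textit{Gravitation: an introduction to current
research}, Wiley, New York, 1962.

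\bibitem{BC}
R. Beig and P.T. Chru\'sciel, \textit{Killing vectors in
asymptotically flat space-times I}, J. Math. Phys. {\bf 37} (1996),
1939-1961.

\bibitem{BRAY}
H.L. Bray, \textit{Proof of the Riemannian Penrose inequality using
the positive mass theorem}, J. Differential Geom. {\bf 59} (2001),
177-267.

\bibitem{BDKS}
H.L. Bray, T. Dolmen, M.A. Khuri, and D. Schmidt, \textit{Proof of the
Penrose conjecture for maximally parameterized initial data sets},
arXiv:2610.20559, 2026.

\bibitem{BK}
H.L. Bray and M.A. Khuri, \textit{P.D.E.'s which imply the Penrose
conjecture}, Asian J. Math. {\bf 15} (2011), no. 4; arXiv:0905.2622.
Numbered references are to the 2009 preprint.

\bibitem{BK2}
H.L. Bray and M.A. Khuri, \textit{A Jang equation approach to the
Penrose inequality}, Discrete Contin. Dyn. Syst. {\bf 27} (2010),
741-766.

\bibitem{CM}
A. Carrasco and M. Mars, \textit{A counter-example to a recent version
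of the Penrose conjecture}, Class. Quantum Grav. {\bf 27} (2010),
062001.

\bibitem{CK}
Y.S. Cha and M.A. Khuri, \textit{Deformations of axially symmetric
initial data and the mass-angular momentum inequality}, Ann. Henri
Poincar\'e {\bf 16} (2015); arXiv:1401.3384.

\bibitem{HI}
G. Huisken and T. Ilmanen, \textit{The inverse mean curvature flow and
the Riemannian Penrose inequality}, J. Differential Geom. {\bf 59}
(2001), 353-437.

\bibitem{JANG}
P.-S. Jang, \textit{On the positivity of energy in general
relativity}, J. Math. Phys. {\bf 19} (1978), 1152-1155.

\bibitem{JARACZ}
J. Jaracz, \textit{Nonexistence of solutions to the coupled
generalized Jang equation/zero divergence system}, Class. Quantum
Grav. {\bf 40} (2023).

\bibitem{LX}
J. Li and C. Xia, \textit{An integral formula and its applications on
sub-static manifolds}, J. Differential Geom. {\bf 113} (2019);
arXiv:1603.02201.

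\bibitem{ONEILL}
B. O'Neill, \textit{Semi-Riemannian geometry with applications to
relativity}, Academic Press, New York, 1983.

\bibitem{OAI1}
OpenAI, \textit{The spacetime Penrose inequality and enclosing area},
preprint, github.com/openai/math, 2026.

\bibitem{OAI2}
OpenAI, \textit{Equality and rigidity in the spacetime Penrose
inequality}, preprint, github.com/openai/math, 2026.

\bibitem{PENROSE}
R. Penrose, \textit{Naked singularities}, Ann. N. Y. Acad. Sci.
{\bf 224} (1973), 125-134.

\bibitem{SY}
R. Schoen and S.-T. Yau, \textit{Proof of the positive mass theorem
II}, Commun. Math. Phys. {\bf 79} (1981), 231-260.

\bibitem{TOD}
K.P. Tod, \textit{Spatial metrics which are static in many ways},
Gen. Relativity Gravitation {\bf 32} (2000), 2079-2090.

\end{thebibliography}
\end{document}
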